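\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Div}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The inflow pressure problem with large data]{The inflow pressure problem for two dimensional steady incompressible fluids: large data and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

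\begin{document}
\begin{abstract}
We study the steady incompressible Euler equation in a two dimensional periodic channel. The data are the normal velocity on the boundary, the pressure on the inflow boundary and the flux along the channel. This problem was known to be solvable near irrotational flows with small horizontal velocity. We prove that it has a solution with positive vertical velocity for all compatible data, of any size, and that the number of such solutions is generically odd. We also prove that in thin channels uniqueness fails, even arbitrarily close to an irrotational flow. Both results carry over to the magneto-hydrostatic equation.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the steady Euler equation
\begin{equation}\label{euler}
v\cdot\nabla v=-\nabla p,\qquad \Div v=0\qquad\text{in }\Omega=\Sone\times(0,L),
\end{equation}
for a velocity field $v=(v_1,v_2)$ and a pressure $p$. The fluid enters through $\partial\Omega_-=\Sone\times\{0\}$ and leaves through $\partial\Omega_+=\Sone\times\{L\}$. We impose
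\begin{equation}\label{B}
v_2=f_\pm\ \text{ on }\partial\Omega_\pm,\qquad p=h\ \text{ on }\partial\Omega_-,\qquad \int_0^Lv_1(0,y)\,dy=J .
\end{equation}
In the classification of Alonso-Or\'an and Vel\'azquez \cite{AV}, this is the boundary value problem \textit{(B)}. It also describes a magneto-hydrostatic (MHS) equilibrium whose total pressure is known on $\partial\Omega_-$.

We call a solution \emph{transversal} if $(v,p)\in C^{2,\alpha}(\Omega)$ and $v_2>0$ in $\overline\Omega$. Up to the symmetry $v\mapsto-v$, the solutions of \textit{(B)} built in \cite{AV} are of this kind. A transversal solution can exist only if
\begin{equation}\label{adm}
f_\pm,h\in C^{2,\alpha}(\Sone),\qquad f_\pm>0,\qquad \int_{\Sone}f_-\,dx=\int_{\Sone}f_+\,dx .
\end{equation}
Data satisfying \eqref{adm} will be called \emph{admissible}. We ask whether all admissible data have a transversal solution, and whether it is unique.

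\subsection*{Previous results}
The study of boundary value problems of this type goes back to Grad and Rubin \cite{GR}. Suppose that the Bernoulli function $p+|v|^2/2$ is given on $\partial\Omega_-$ instead of $p$. This is problem \textit{(A)} of \cite{AV}. It reduces to a semilinear elliptic equation with a known nonlinearity, and it is solvable for large data; see \cite{AV,II,Yang}. In problem \textit{(B)} the nonlinearity is one of the unknowns.

Problem \textit{(B)} was solved in \cite[Theorem 3.1]{AV} by adapting the vorticity transport method of Alber \cite{Alber}. That theorem starts from an irrotational transversal flow $v_0$ whose horizontal component is small in $C^{2,\alpha}$. For data close to those of $v_0$, it gives a solution which is unique in a small ball around $v_0$. In \cite[Remark 3.3]{AV} it is left open whether the smallness of the horizontal component can be removed. Yang \cite{Yang} obtained the analogous result in an annulus, for small perturbations of the radial source flow. The related problem in which the tangential velocity is prescribed at the inflow is treated perturbatively in \cite{AV2,SV}. We are not aware of an earlier result for \textit{(B)} with large data.

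\subsection*{Main results: novelties and key ideas}
We answer both questions.
\begin{itemize}
\item Theorem \ref{thm:exist}: for every $L>0$ and \emph{all} admissible data, problem \textit{(B)} has a transversal solution. No base flow and no smallness are needed. For generic $h$ the number of transversal solutions is finite and odd.
\item Theorem \ref{thm:nonunique}: for all small $L$ there is an irrotational flow, every neighbourhood of which contains two different solutions with the same data.
\end{itemize}
Thus the smallness assumptions of \cite[Theorem 3.1]{AV} are unnecessary for existence, while the assumption on the horizontal velocity cannot be dropped from the uniqueness statement. We do not know whether uniqueness also fails when $L$ is large.

Existence follows by a degree argument from an a priori estimate, whose core is a bound for the slope $v_1/v_2$ on $\partial\Omega_-$. We first bound the energy: a flow of large energy would carry more vertical momentum than the inflow data supply. We then show that each level curve of the slope that leaves the boundary uses up a definite part of a weighted Dirichlet integral. This argument needs no lower bound for $|v|$, which is essential because none is available at that stage.

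For non-uniqueness we let $L\to0$ along irrotational flows whose streamlines wind once around the channel. The linearized problem converges to a Mathieu equation. One of its eigenvalues crosses zero, and this produces a symmetry breaking bifurcation.

Several tools are borrowed. The sliding method is from \cite{BN}. The equation for the slope is familiar from \cite{BCN}, and the one for the flow angle from \cite{HN}. The weighted Dirichlet integral is a variant of the total curvature of \cite{GXX}. The equation for the pressure and coarea formulas for the total curvature appear in \cite{GLXX}. Our energy competitor is modelled on those used for phase transitions \cite{Modica}.

\subsection*{Notation}
We fix $\alpha\in(0,1)$, write $\Sone=\R/\mathbb Z$, and identify functions on $\Omega$ with $1$-periodic functions on $\R\times(0,L)$. H\"older norms are taken up to the boundary. We set $\nabla^\perp=(-\partial_y,\partial_x)$, $\Omega_\delta=\Sone\times(0,\delta)$ and $\cY=C^{2,\alpha}(\Sone)$. Thanks to the scaling $(v,p)\mapsto(cv,c^2p)$, we assume in all proofs that $\int f_\pm\,dx=1$. Standard linear elliptic estimates are taken from \cite[Chapters 3, 6, 8 and 9]{GT}.

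\subsection*{Plan of the paper}
Section \ref{S2} reduces \textit{(B)} to a Fredholm equation for the Bernoulli function. Section \ref{S3} contains the a priori estimates and the existence theorem. Section \ref{S4} treats non-uniqueness, and Section \ref{S5} gives the MHS versions.

\section{The Grad-Shafranov approach}\label{S2}
Let $(v,p)$ be a transversal solution of \eqref{euler}. We write
\[
q=|v|,\qquad v=q(\sin\theta,\cos\theta),\qquad |\theta|<\tfrac\pi2,\qquad \tau=\tan\theta=v_1/v_2 .
\]
Since $\Div v=0$, the momentum equation reads
\begin{equation}\label{conj}
\nabla p=q^2\nabla^\perp\theta=v_2^2\nabla^\perp\tau .
\end{equation}
In particular,
\begin{equation}\label{ell}
\Div(q^{-2}\nabla p)=0,\qquad \Div(q^2\nabla\theta)=0,\qquad \Div(v_2^2\nabla\tau)=0 .
\end{equation}
Write $v=\nabla^\perp\psi$ with $\psi(0,0)=0$. Then $\psi-x$ is periodic, and under \eqref{B} the boundary values of $\psi$ are
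\[
\psi_-(x)=\int_0^xf_-,\qquad \psi_+(x)=-J+\int_0^xf_+ .
\]
Every streamline starts on $\partial\Omega_-$. Hence $p+q^2/2=F(\psi)$ for some $F\in\cY$, and
\begin{equation}\label{GS}
\Delta\psi=F'(\psi)\ \text{ in }\Omega,\qquad \psi=\psi_\pm\ \text{ on }\partial\Omega_\pm,\qquad \psi-x\ \text{ periodic}.
\end{equation}
Conversely, a solution of \eqref{GS} gives the Euler flow $v=\nabla^\perp\psi$, $p=F(\psi)-|\nabla\psi|^2/2$.

\subsection{Boundary value problem \textit{(A)}}
\begin{proposition}\label{prop:A}
Let $F\in\cY$ and $\psi_\pm-x\in C^{3,\alpha}(\Sone)$ with $\psi_\pm'>0$. Then \eqref{GS} has exactly one solution with $\psi-x\in C^{3,\alpha}(\Omega)$. It minimizes $\int_\Omega\frac12|\nabla\psi|^2+F(\psi)$ under the boundary and periodicity conditions in \eqref{GS}, and
\begin{equation}\label{Abounds}
\psi_x>0\ \text{ in }\overline\Omega,\qquad |\psi-x|\le2+\max|\psi_\pm-x| .
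\end{equation}
\end{proposition}
\begin{proof}
Since $F$ is bounded, a minimizer exists. It is of class $C^{3,\alpha}$ by elliptic regularity.

We next prove a comparison principle. Let $\psi,\tilde\psi$ solve the equation, with $\psi-x$ and $\tilde\psi-x$ periodic, and assume $\psi\le\tilde\psi$ and $\tilde\psi_x>0$ on $\partial\Omega$. The periodic function $w_t=\tilde\psi(x+t,y)-\psi(x,y)$ is positive for large $t$, and it is positive on $\partial\Omega$ for all $t>0$. Suppose it fails to be positive in $\overline\Omega$ for some $t>0$. For the largest such $t$ it is nonnegative, has an interior zero, and solves $\Delta w_t=cw_t$ with $c$ bounded. This contradicts the strong maximum principle. Hence $w_t\ge0$ for all $t\ge0$.

Uniqueness follows, and the choice $\tilde\psi=\psi$ gives $\psi_x\geq0$. Since $\Delta\psi_x=F''(\psi)\psi_x$, we get $\psi_x>0$.

Finally let $W=F-\min F$. As $W\in C^2$ vanishes somewhere, $\int_0^1(2W+\mu)^{-1/2}ds\to\infty$ when $\mu\to0$. So this integral equals $1$ for some $\mu\in(0,1]$. The inverse $\Psi(x)$ of $s\mapsto\int_0^s(2W+\mu)^{-1/2}$ satisfies
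\begin{equation}\label{Psi}
\Psi'=\sqrt{2W(\Psi)+\mu},\qquad \Psi''=F'(\Psi),\qquad \Psi(x+1)=\Psi(x)+1,\qquad|\Psi-x|\le1 .
\end{equation}
Comparing $\psi$ with $\Psi(x\pm R)$, where $R=1+\max|\psi_\pm-x|$, completes the proof.
\end{proof}

\subsection{An equation for the Bernoulli function}
To avoid compositions in H\"older spaces we use $s=\psi$ as an independent variable. Define $X(s,y)$ by $\psi(X(s,y),y)=s$. Its boundary values $X_\pm=\psi_\pm^{-1}$ form a point of the convex open set
\[
\mathcal B=\{d=(X_-,X_+):\ X_\pm-s\in C^{3,\alpha}(\Sone),\ X_\pm'>0\}.
\]
In these variables $v=(X_y,1)/X_s$, and \eqref{GS} becomes
\begin{equation}\label{lag}
\partial_y\Big(\frac{X_y}{X_s}\Big)+P_s=0,\qquad P=F(s)-\frac{1+X_y^2}{2X_s^2},
\end{equation}
where $P(s,y)$ is the pressure. With derivatives taken in $(s,y)$, identity \eqref{conj} becomes
\begin{equation}\label{conjlag}
\nabla^\perp X_y=A\nabla P,\qquad A=A(\nabla X)=\begin{pmatrix}X_s(1+X_y^2)&-X_s^2X_y\\-X_s^2X_y&X_s^3\end{pmatrix}.
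\end{equation}
The matrix $A$ is positive definite. We define
\[
\cN:\mathcal B\times\cY\to\cY,\qquad \cN(d,F)=P(\cdot,0).
\]
By Proposition \ref{prop:A}, the transversal solutions of \textit{(B)} are in one-to-one correspondence with the solutions $F\in\cY$ of
\begin{equation}\label{main}
\cN(d,F)=h\circ X_- .
\end{equation}

\begin{lemma}\label{lem:fred}
The map $\cN$ is real analytic. At every point, $\cD=\partial_F\cN(d,F)$ is Fredholm of index zero and satisfies, with $C=C(d,F)$,
\begin{equation}\label{fredest}
\norm{G}_{C^{2,\alpha}}\le C\big(\norm{\cD G}_{C^{2,\alpha}}+\norm{G}_{C^{1,\alpha}}\big).
\end{equation}
If $v_1=0$ on $\partial\Omega_-$, then $\cD$ is the identity.
\end{lemma}
\begin{proof}
The left side of \eqref{lag} is an analytic map of $(X-s,F)\in C^{3,\alpha}\times\cY$ into $C^{1,\alpha}$. Its derivative in $X$ is $\xi\mapsto\Div(X_s^{-4}A\nabla\xi)$, which is invertible under Dirichlet conditions. By the implicit function theorem and the uniqueness in Proposition \ref{prop:A}, $X$ and $\cN$ depend analytically on $(d,F)$.

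Let $\xi$ and $\varpi$ be the derivatives of $X$ and $P$ with respect to $F$ in the direction $G$. Then $\Div(X_s^{-4}A\nabla\xi)=-G'$ and $\xi=0$ on $\partial\Omega$, so
$\norm{\xi}_{C^{2,\alpha}}+\norm{\varpi}_{C^0}\le C\norm G_{C^{1,\alpha}}$. On $y=0$ we have
\begin{equation}\label{DG}
\varpi=\cD G=G-X_y\xi_y/X_s^2 ,
\end{equation}
which proves the last assertion. Differentiating \eqref{conjlag} gives
\[
\nabla^\perp\xi_y=A\nabla\varpi+R,\qquad \norm R_{C^{1,\alpha}}\le C\norm{\xi}_{C^{2,\alpha}} .
\]
Thus $\Div(A\nabla\varpi)=-\Div R$. The Schauder estimate up to $y=0$ bounds $\norm{\varpi}_{C^{2,\alpha}(\Omega_{L/2})}$ by the right side of \eqref{fredest}. The last display then gives the same bound for $\norm{\xi_y(\cdot,0)}_{C^{2,\alpha}}$, and \eqref{DG} yields \eqref{fredest}.

The embedding $C^{2,\alpha}\subset C^{1,\alpha}$ is compact, so $\cD$ has closed range and finite dimensional kernel. Its index is therefore constant on the connected set $\mathcal B\times\cY$. At $X_\pm=s$, $F=0$ we have $\cD=I$.
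\end{proof}

\section{Boundary value problem \textit{(B)} with large data}\label{S3}
\begin{theorem}\label{thm:exist}
Let $L>0$. For all $J\in\R$ and all $f_\pm,h$ satisfying \eqref{adm}, problem \eqref{euler}--\eqref{B} has a transversal solution. Moreover:
\begin{enumerate}
\item[(i)] If $K\ge1$ and
\begin{equation}\label{K}
\norm{f_\pm}_{C^{2,\alpha}},\quad\norm{1/f_\pm}_{C^0},\quad\norm h_{C^{2,\alpha}},\quad|J|\ \le K,
\end{equation}
then every transversal solution satisfies
\[
\norm v_{C^{2,\alpha}(\Omega)}+\norm p_{C^{2,\alpha}(\Omega)}+\norm{1/v_2}_{C^0(\Omega)}\le C(K,L,\alpha).
\]
\item[(ii)] Given $f_\pm$ and $J$, the number of transversal solutions is finite and odd for all $h$ in an open dense subset of $C^{2,\alpha}(\Sone)$.
\item[(iii)] If $f_+=f_-$, $h$ is constant and $J=0$, then there is exactly one transversal solution. The same holds for all admissible data in a neighbourhood of such data.
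\end{enumerate}
\end{theorem}

\begin{remark}
Conditions \eqref{adm} are thus necessary and sufficient for the existence of a transversal solution. In (iii), uniqueness holds among all transversal solutions and not only in a small ball. The symmetry $(v_1,v_2,p)\mapsto(-v_1,v_2,p)(x,L-y)$ shows that the theorem also holds when the pressure is prescribed at the outflow.
\end{remark}

\subsection{The building blocks: a priori estimates}
In this subsection $(v,p)$ is a transversal solution whose data satisfy \eqref{K}. The positive constants $c,C$ depend only on $K,L,\alpha$. By \eqref{Abounds} we have $|\psi-x|\le C$, and by \eqref{conj},
\begin{equation}\label{neumann}
q^2\theta_y=v_2^2\tau_y=-h'\qquad\text{on }\partial\Omega_- .
\end{equation}
Integrating $\partial_x(v_1v_2)+\partial_y(p+v_2^2)=0$ in $x$ gives the conservation of vertical momentum:
\begin{equation}\label{mom}
\int_{\Sone}(p+v_2^2)(x,y)\,dx=\Pi:=\int_{\Sone}(h+f_-^2)\,dx,\qquad 0\le y\le L .
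\end{equation}

\begin{lemma}\label{lem:energy}
We have
\[
\int_\Omega q^2+\int_{\Sone}|\tau(x,0)|\,dx+\int_{\Omega_{L/2}}\big(v_2^2|\nabla\tau|^2+|\nabla p|\big)\le C .
\]
\end{lemma}
\begin{proof}
Put $m=\min F$ and $W=F-m$. Note that $m\ge\min h\ge-K$. Define
\[
E=\int_\Omega\tfrac12q^2+W(\psi),\qquad \lambda=\int_0^1\sqrt{1+2W(s)}\,ds .
\]
Since $\int_\Omega v_2=L$, we have $E\ge L/2$.

\emph{Step 1: $E\le C\lambda$.} Let $\Lambda(s)=\int_0^s(1+2W)^{-1/2}$ and $\kappa=1+\max|\psi_+-\psi_-|/L$, and set
\[
b_0^\pm=\Lambda^{-1}\big(\Lambda(\psi_-(x))\pm\kappa y\big),\qquad b_1^\pm=\Lambda^{-1}\big(\Lambda(\psi_+(x))\pm\kappa(L-y)\big).
\]
Since $0<\Lambda'\le1$, we have $b_i^-\le b_j^+$ for all $i,j$. With $\Psi$ as in \eqref{Psi}, let
\[
\tilde\psi=\max\big\{b_0^-,\,b_1^-,\,\min\{b_0^+,b_1^+,\Psi(x)\}\big\}.
\]
This Lipschitz function satisfies the boundary and periodicity conditions in \eqref{GS}. It lies between the smallest and the largest of $\psi_-,\psi_+,\Psi$, so $|\tilde\psi-x|\le C$.

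Each $b=b_i^\pm$ satisfies $|b_y|=\kappa\sqrt{1+2W(b)}$ and $|b_x|\le K\sqrt{1+2W(b)}$. Hence
\[
\tfrac12|\nabla b|^2+W(b)\le C\sqrt{1+2W(b)}\,|b_y| .
\]
For fixed $x$ the function $b$ is monotone in $y$. Changing variables, we see that the energy of $\tilde\psi$ on $\{\tilde\psi=b\}$ is at most $C\int_0^1\int_{x-C}^{x+C}\sqrt{1+2W(s)}\,ds\,dx\le C\lambda$. Also $\frac12\Psi'^2+W(\Psi)\le\sqrt{1+2W(\Psi)}\,\Psi'$, so the set $\{\tilde\psi=\Psi\}$ contributes at most $L\lambda$. The minimality of $\psi$ proves the claim.

\emph{Step 2: a weighted estimate.} Let $\eta=\eta(y)$ be smooth with $\eta(L)=0$. Testing the last equation in \eqref{ell} with $\eta^2\tau$, and using \eqref{neumann} and Young's inequality, we get
\begin{equation}\label{cacc}
\int_\Omega\eta^2v_2^2|\nabla\tau|^2\le4\int_\Omega\eta'^2v_1^2+2K\eta(0)^2\int_{\Sone}|\tau(x,0)|\,dx .
\end{equation}
In Steps 3 and 4 we fix $\eta\in C_c^\infty(0,L)$ with $0\le\eta\le1$ and $\eta\not\equiv0$. Since $|\nabla p|=v_2^2|\nabla\tau|$, \eqref{cacc} and the Cauchy--Schwarz inequality give
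\begin{equation}\label{gradp}
\int_\Omega\eta|\nabla p|\le CE .
\end{equation}

\emph{Step 3: the negative part of the pressure.} Let $\sigma=(m-p)_+$. Since $q^2=2(F(\psi)-p)$, we have $\sigma\le q^2/2$. Let $\nu=\nabla\psi/q=(\cos\theta,-\sin\theta)$. Integrating by parts,
\[
\sqrt2\int_\Omega\eta\,\sigma^{3/2}\le\int_\Omega\eta\,\sigma\,\nu\cdot\nabla\psi=\int_\Omega\eta\,\sigma\cos\theta-\int_\Omega(\psi-x)\Div(\eta\sigma\nu).
\]
By \eqref{conj}, $\sigma|\nabla\theta|\le|\nabla p|$, and so $|\Div(\eta\sigma\nu)|\le Cq^2+2\eta|\nabla p|$. Now \eqref{gradp} gives $\int\eta\sigma^{3/2}\le CE$. By H\"older's inequality,
\[
\int_\Omega\eta\,\sigma\le CE^{2/3}.
\]

\emph{Step 4: conclusion.} Multiply \eqref{mom} by $\eta$, integrate in $y$, and use $p\ge m-\sigma$. This gives
\[
\int_\Omega\eta v_2^2+m\int_0^L\eta\,dy\le\Pi\int_0^L\eta\,dy+\int_\Omega\eta\sigma .
\]
Since $m\ge-K$, both $\int\eta v_2^2$ and $|m|$ are at most $CE^{2/3}$. On the other hand, $\lambda=\int_{\Sone}\sqrt{1+2W(\psi)}\,v_2\,dx$ for every $y$. Therefore
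\[
\lambda\int_0^L\eta\,dy\le(L+2E)^{1/2}\Big(\int_\Omega\eta v_2^2\Big)^{1/2}\le CE^{5/6}.
\]
Together with Step 1, this bounds $E$, $\lambda$ and $|m|$.

On $\partial\Omega_-$ we have $f_-|\tau|\le q\le\sqrt{1+2W(\psi_-)}+C$, so $\int|\tau(x,0)|\,dx\le C$. Finally we apply \eqref{cacc} with $\eta=1$ on $[0,L/2]$, and use $|\nabla p|=v_2\cdot v_2|\nabla\tau|$.
\end{proof}

We shall use twice the following consequence of Bernoulli's law. Let $\epsilon_0=1/(8K^4)$. For $z\in\R\times[0,L]$ and $x_0\in\R$,
\begin{equation}\label{nondeg}
|\psi(z)-\psi_-(x_0)|\le\epsilon_0\ \text{ and }\ |p(z)-h(x_0)|\le\epsilon_0\quad\Longrightarrow\quad q(z)\ge\frac1{2K}.
\end{equation}
Indeed, the streamline through $z$ starts at a point $(x',0)$ with $|x'-x_0|\le K\epsilon_0$. Hence
$q(z)^2=q(x',0)^2+2h(x')-2p(z)\ge K^{-2}-2(K^2+1)\epsilon_0$.

\begin{lemma}\label{lem:slope}
We have $|\tau|\le C$ on $\partial\Omega_-$.
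\end{lemma}
\begin{proof}
By the reflection $x\mapsto-x$, it suffices to bound $T=\max\tau(\cdot,0)$ from above. We work in the strip $\R\times[0,L]$ and put $\delta=\min\{1/(4K^3),L/2\}$.

\emph{Step 1: paths leaving the boundary.} For $a\in\R$, the function $u=(x-a)\tau+y$ satisfies
\[
\Div(v_2^2\nabla u)=v_2^2\tau_x+\partial_x(v_1v_2)+\partial_y(v_2^2)=2v_2\Div v=0 .
\]
By \eqref{neumann}, $u_y=1-(x-a)h'/f_-^2>0$ when $y=0$ and $|x-a|\le3\delta$.

Fix $\bar x\in\R$, let $\mathcal R=[\bar x-\delta,\bar x+\delta]\times[0,\delta]$, and take $a=\bar x\pm2\delta$. Let $U$ be the component of $\{u>u(\bar x,0)-1\}\cap\mathcal R$ that contains $(\bar x,0)$. We claim that $U$ meets the top or a lateral side of $\mathcal R$.

Suppose it does not. The maximum of $u$ over $\overline U$ is attained in $U$. It is not attained on $y=0$, where $u_y>0$. By the strong maximum principle, the set of maximum points is then open and closed in $U$. So it contains $(\bar x,0)$, which is a contradiction.

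Consequently there is a path in $\mathcal R$ that starts at $(\bar x,0)$, has diameter at least $\delta$, and on which $u>u(\bar x,0)-1$. Note that $\delta\le|x-a|\le3\delta$ in $\mathcal R$. We use this twice.
\begin{itemize}
\item Take $\bar x=x_0$ with $\tau(x_0,0)=T$, and $a=x_0-2\delta$. If $T\ge C$, we get a path $\Gamma_0$ on which $\tau\ge T/2$.
\item By Lemma \ref{lem:energy} there is $x_1$ with $|\tau(x_1,0)|\le C$. Take $\bar x=x_1$ and $a=x_1+2\delta$. We get a path $\Gamma_1$ on which $\tau\le C_1$, where $C_1\ge1$ depends only on $K,L,\alpha$.
\end{itemize}

\emph{Step 2: long level curves.} Let $t\in(C_1,T/2)$ be a regular value of both $\tau$ and $\tau(\cdot,0)$. Since $\tau\in C^2$, almost every $t$ is such a value by Sard's theorem. We claim that some arc of $\{\tau=t\}$ starting on $y=0$ has length at least $\delta$.

Otherwise, every such arc returns to $y=0$. Together with the segment between its endpoints, it then encloses a region of diameter less than $\delta$. The paths $\Gamma_0,\Gamma_1$ do not meet $\{\tau=t\}$ and have diameter at least $\delta$. Hence neither $x_0$ nor $x_1$ lies between the endpoints of an arc. The arcs therefore pair off the zeros of $\tau(\cdot,0)-t$ between $x_0$ and $x_1$. But these zeros are simple and the function has opposite signs at $x_0$ and $x_1$, so their number is odd. This proves the claim.

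\emph{Step 3: conclusion.} Let $\Gamma$ be the initial part, of length $\delta$, of the arc found in Step 2. If $\int_\Gamma(q+|\nabla p|)\,d\ell\le\epsilon_0$, then $\psi$ and $p$ vary by at most $\epsilon_0$ along $\Gamma$. In that case $q\ge1/(2K)$ on $\Gamma$ by \eqref{nondeg}. So in all cases
\[
\int_{\{\tau=t\}\cap\Omega_{L/2}}(q+|\nabla p|)\,d\ell\ge\min\Big\{\epsilon_0,\frac\delta{2K}\Big\}.
\]
We integrate this against $dt/t$ and apply the coarea formula. Where $\tau>1$ we have $q/\tau\le\sqrt2\,v_2$. Therefore
\[
c\log\frac T{2C_1}\le\int_{\Omega_{L/2}\cap\{\tau>1\}}(q+|\nabla p|)\frac{|\nabla\tau|}\tau\le\int_{\Omega_{L/2}}\big(\sqrt2\,v_2|\nabla\tau|+v_2^2|\nabla\tau|^2\big).
\]
The right side is bounded by Lemma \ref{lem:energy}.
\end{proof}

\begin{proposition}\label{prop:apriori}
We have $\norm F_{C^{2,\alpha}}+\norm{\psi-x}_{C^{3,\alpha}(\Omega)}+\norm{1/v_2}_{C^0(\Omega)}\le C$.
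\end{proposition}
\begin{proof}
The boundary condition for the pressure says that
\begin{equation}\label{Fformula}
F(\psi_-(x))=h(x)+\tfrac12f_-(x)^2\big(1+\tau(x,0)^2\big).
\end{equation}
Hence $|F|\le C$ by Lemma \ref{lem:slope}.

\emph{Step 1: uniform ellipticity near $\partial\Omega_-$.} By Lemma \ref{lem:energy} there is $y_1\in(L/4,L/2)$ with $\int_{\Sone}(|\nabla p|+q^2)(x,y_1)\,dx\le C$. By \eqref{mom}, $|p|\le C$ on $y=y_1$. The maximum principle for \eqref{ell} gives $|p|\le C$ in $\Omega_{y_1}$. Therefore $q^2=2(F(\psi)-p)\le C$ there, and
\[
\int_{\Omega_{L/4}}|\nabla p|^2=\int_{\Omega_{L/4}}v_2^4|\nabla\tau|^2\le C .
\]
Let $r$ be small, and let $S_\varrho$ be the half circle of radius $\varrho$ around a point $(x_0,0)$. By the Cauchy--Schwarz inequality,
\[
\int_r^{\sqrt r}\big(\operatorname{osc}_{S_\varrho}p\big)^2\,\frac{d\varrho}\varrho\le\pi\int_{\Omega_{L/4}}|\nabla p|^2 .
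\]
So $\operatorname{osc}_{S_\varrho}p\le C|\log r|^{-1/2}$ for some $\varrho\in(r,\sqrt r)$. Since $h$ is Lipschitz, the maximum principle gives $|p-h(x_0)|\le C|\log r|^{-1/2}$ in the half disc of radius $r$. In that half disc we also have $|\psi-\psi_-(x_0)|\le Cr$. By \eqref{nondeg}, there is $y_2\ge c$ such that $1/(2K)\le q\le C$ in $\Omega_{y_2}$.

\emph{Step 2: regularity.} Each estimate in this step holds on a slightly thinner strip than the previous one. By \eqref{neumann}, the even extensions of $\theta$ and $q$ across $y=0$ satisfy
\[
\Div\big(q^2\nabla\theta+(0,h'(x)\operatorname{sgn}y)\big)=0 .
\]
The De Giorgi--Nash estimates for this equation, and for the Dirichlet problem for $p$, bound $\theta$ and $p$ in $C^{\gamma}$ for some $\gamma\in(0,\alpha]$.

Suppose that $\theta$ and $p$ are bounded in $C^{k,\gamma}$, where $k=0$ or $1$. By \eqref{Fformula} and Lemma \ref{lem:slope}, so is $F$. Then so is $q^2=2(F(\psi)-p)$. Here we use that $\nabla\psi=q(\cos\theta,-\sin\theta)$ is bounded when $k=0$, and bounded in $C^\gamma$ when $k=1$. The Schauder estimates for $\Div(q^{-2}\nabla p)=0$ with $p=h$ on $\partial\Omega_-$ now bound $p$ in $C^{k+1,\gamma}$. By \eqref{conj}, the same holds for $\theta$.

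We thus reach $C^{2,\gamma}$. Repeating the step $k=1$ with $\gamma=\alpha$, we reach $C^{2,\alpha}$. By \eqref{Fformula}, $\norm F_{C^{2,\alpha}}\le C$.

The bound for $\psi$ now follows from \eqref{GS} and global elliptic estimates. It implies $v_2\ge1/(2K)$ within distance $c$ of $\partial\Omega$. Harnack's inequality for $\Delta v_2=F''(\psi)v_2$ gives $v_2\ge c$ in the rest of $\Omega$.
\end{proof}

\subsection{The degree argument}
\begin{lemma}\label{lem:proper}
If $d_n$ converges in $\mathcal B$ and $\cN(d_n,F_n)$ converges in $\cY$, then $F_n$ has a subsequence that converges in $\cY$.
\end{lemma}
\begin{proof}
The corresponding data satisfy \eqref{K} with a fixed $K$. By Proposition \ref{prop:apriori}, $X_n-s$ is bounded in $C^{3,\alpha}$, $P_n$ is bounded in $C^{2,\alpha}$, and $c\le\partial_sX_n\le C$. Along a subsequence, $A_n=A(\nabla X_n)$ and $P_n$ converge in $C^{1,\alpha}$. By \eqref{conjlag},
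\[
\Div\big(A_n\nabla(P_n-P_k)\big)=\Div\big((A_k-A_n)\nabla P_k\big),
\]
and the right side tends to zero in $C^\alpha$ as $n,k\to\infty$. Since $P_n(\cdot,0)$ converges in $\cY$, the Schauder estimates show that $P_n$ converges in $C^{2,\alpha}(\Omega_{L/2})$. By \eqref{conjlag}, $\partial_yX_n(\cdot,0)$ converges in $\cY$. By the formula for $P$ in \eqref{lag}, so does $F_n$.
\end{proof}

We use the mod $2$ degree of Smale \cite{Smale} in the following form; see \cite{Quinn,FPR} for spaces that need not be separable. \emph{Let $\mathcal H:[0,1]\times\cY\to\cY$ be smooth and proper, with $\partial_F\mathcal H$ Fredholm of index zero at every point. Then the regular values of each $\mathcal H(t,\cdot)$ form an open dense set. Each regular value has finitely many preimages, and the parity of their number depends neither on $t$ nor on the regular value.}

\subsection{Proof of Theorem \ref{thm:exist}}
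Part (i) follows from Proposition \ref{prop:apriori}.

Consider the data in (iii), for which $\psi_+=\psi_-$. By the uniqueness in Proposition \ref{prop:A}, any transversal solution satisfies $\psi(x,L-y)=\psi(x,y)$. Hence $p$ equals the constant $h$ on both components of $\partial\Omega$, and so $p\equiv h$ by the maximum principle. By \eqref{conj}, $\tau$ is constant, and it vanishes on $y=L/2$. The only transversal solution is therefore $v=(0,f_-(x))$, $p=h$. At this solution $\cD=I$ by Lemma \ref{lem:fred}.

Now let $d\in\mathcal B$ be arbitrary, let $d_0=(s,s)$, and set
\[
\mathcal H(t,F)=\cN\big((1-t)d_0+td,F\big).
\]
By Lemmas \ref{lem:fred} and \ref{lem:proper}, the degree applies to $\mathcal H$. By the previous paragraph, $0$ is a regular value of $\mathcal H(0,\cdot)$ with exactly one preimage. So every regular value of $\cN(d,\cdot)$ has an odd number of preimages. Since $h\mapsto h\circ X_-$ is an isomorphism of $\cY$, this proves (ii). In particular the range of $\cN(d,\cdot)$ is dense. It is also closed, by Lemma \ref{lem:proper}. Hence \eqref{main} is solvable for every $h$.

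It remains to prove the second statement in (iii). Let $(d,h\circ X_-)$ be close to the values given by the special data. The implicit function theorem gives exactly one solution of \eqref{main} near the special one, and Lemma \ref{lem:proper} excludes all others. We apply this with an exponent $\alpha'<\alpha$ in place of $\alpha$. By interpolation, $(d,h\circ X_-)$ depends continuously, in the norms with exponent $\alpha'$, on the data in $C^{2,\alpha}$. This gives uniqueness for nearby data. \qed

\section{Loss of uniqueness near an irrotational flow}\label{S4}
\begin{theorem}\label{thm:nonunique}
There is $L_0>0$ such that for every $L\in(0,L_0)$ there is a real analytic, irrotational, transversal solution $(v_0,p_0)$ of \eqref{euler} with the following property. Every neighbourhood of $(v_0,p_0)$ in $C^{2,\alpha}(\Omega)$ contains two different transversal solutions with the same data $(f_\pm,h,J)$. For these data, problem \textit{(B)} has at least three transversal solutions.
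\end{theorem}

\begin{remark}
The conclusion of \cite[Theorem 3.1]{AV} is false for this $v_0$, whatever the constants in it. Such flows are exceptional, however. The irrotational transversal flows are given by $F=0$ and $d\in\mathcal B$. On a segment from $d_0$ to $d$, the operators $\cD$ form an analytic Fredholm family that starts at the identity, so only finitely many of them fail to be invertible. Hence local uniqueness holds for all $d$ in an open dense subset of $\mathcal B$, with no restriction on the horizontal velocity.
\end{remark}

\subsection{The base flows and the thin channel limit}
For $\epsilon\in I:=[0,9/10]$ let
\[
f(x)=1-\epsilon\sin4\pi x,\qquad \beta=-f^2-\tfrac12f',\qquad g(x)=\int_0^xf,\qquad b(x)=\int_0^x\beta .
\]
These are entire functions. The base flow has the harmonic stream function
\begin{equation}\label{base}
\psi^\epsilon(x,y)=\operatorname{Re}g(x+iy)-\frac yL-L\operatorname{Im}b(x+iy).
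\end{equation}
It satisfies $\psi^\epsilon(x+\frac12,y)=\psi^\epsilon(x,y)+\frac12$. In this subsection we write $\psi=\psi^\epsilon$ and use the variable $Y=y/L\in[0,1]$. Then
\begin{equation}\label{exp}
\psi=g-Y-L^2\big(\tfrac12Y^2f'+Y\beta\big)+O(L^4)
\end{equation}
in every $C^k$ norm, uniformly in $\epsilon\in I$. Thus $\psi_x\ge1/20$ for small $L$. We obtain a smooth curve $\epsilon\mapsto d_\epsilon\in\mathcal B$, and $\psi^\epsilon$ solves \eqref{GS} with $F=0$. On $Y=0$ we have exactly $\psi=g$ and $-\psi_Y=a:=1+L^2\beta$.

Call a function \emph{antiperiodic} if it changes sign under the shift by $\frac12$, and let $\cY_a$ be the antiperiodic subspace of $\cY$. For antiperiodic $G$, let $\cG$ be its antiperiodic primitive and put $z_G=\cG\circ g$. Then $z_G$ is antiperiodic too. With $\cD=\partial_F\cN(d_\epsilon,0)$, define
\[
\mathcal L_{L,\epsilon}G=\frac2{L^2a}\,(\cD G)\circ g .
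\]

\begin{lemma}\label{lem:limit}
Let $L_n\to0$, $\epsilon_n\to\epsilon$ in $I$, and $G_n\in\cY_a$. Suppose that $G_n$ and $\mathcal L_{L_n,\epsilon_n}G_n$ are bounded in $L^2(\Sone)$. Then, along a subsequence, $G_n\to G$ strongly in $L^2$, and
\[
\mathcal L_{L_n,\epsilon_n}G_n\rightharpoonup-z''+8f'z,\qquad z=z_G .
\]
\end{lemma}
\begin{proof}
Let $\Delta_L=L^2\partial_x^2+\partial_Y^2$. Linearizing \eqref{GS} and $p=F(\psi)-|\nabla\psi|^2/2$ at $F=0$ gives
\[
(\cD G)\circ g=G(g)+a\,\varphi_Y(\cdot,0),\qquad \Delta_L\varphi=G'(\psi),\qquad \varphi|_{Y=0,1}=0 .
\]
Put $\rho=(\psi_Y^2+L^2\psi_x^2)^{-1}=1+L^2\rho_1$. By \eqref{exp}, in every $C^k$ norm,
\[
\rho_1=-(2Yf'+2\beta+f^2)+O(L^2).
\]
Since $\Delta_L\psi=0$, we have $\Delta_L[\rho\,\cG(\psi)]=G'(\psi)+L^2S$, where
\[
S=2\big(\partial_Y\rho_1\,\psi_Y+L^2\partial_x\rho_1\,\psi_x\big)G(\psi)+(\Delta_L\rho_1)\,\cG(\psi).
\]
Therefore $\varphi=\rho\,\cG(\psi)-u-L^2r$, where $u$ and $r$ are defined as follows. The function $u$ solves $\Delta_Lu=0$ and has the same boundary values as $\rho\,\cG(\psi)$; we call them $u_-$ on $Y=0$ and $u_+$ on $Y=1$. The function $r$ solves $\Delta_Lr=S$ with zero boundary values.

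Let $\mathsf k=\sqrt{-\partial_x^2}$. Solving by Fourier series,
\begin{align*}
-u_Y(\cdot,0)&=L\mathsf k\tanh\Big(\frac{L\mathsf k}2\Big)u_-+\frac{L\mathsf k}{\sinh L\mathsf k}(u_--u_+),\\
-r_Y(\cdot,0)&=\int_0^1\frac{\sinh(L\mathsf k(1-Y))}{\sinh L\mathsf k}\,S\,dY .
\end{align*}
On $Y=0$ we have $1/a-a\rho=L^2\rho f^2/a$. This gives the exact formula
\begin{equation}\label{formula}
\frac12\mathcal L_{L,\epsilon}G=\frac{\mathsf k}L\tanh\Big(\frac{L\mathsf k}2\Big)u_-+\frac{L\mathsf k}{\sinh L\mathsf k}\,\frac{u_--u_+}{L^2}+\Big[\frac{\rho f^2}aG(g)+\partial_Y\rho_1\,z_G-r_Y\Big]_{Y=0}.
\end{equation}
By \eqref{exp} and the choice of $\beta$, we have $\psi(x,1)=g-1-L^2\omega$ with $\omega=-f^2+O(L^2)$. Since $\cG$ is $1$-periodic,
\begin{equation}\label{jump}
\frac{u_--u_+}{L^2}=\big(\rho_1(\cdot,0)-\rho_1(\cdot,1)\big)z_G+\rho(\cdot,1)\,\omega\int_0^1G(g-tL^2\omega)\,dt .
\end{equation}

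In these formulas $G$ and $\cG$ are composed only with diffeomorphisms in $x$ whose derivatives are bounded below uniformly. The two multipliers with $\sinh L\mathsf k$ in the denominator are bounded by $1$. So all terms on the right of \eqref{formula}, except the first, are bounded in $L^2$ by $C\norm G_{L^2}$. Along our sequence the first term is then bounded as well.

For $k\ge0$ we have $\frac kL\tanh\frac{Lk}2\ge ck\min\{k,1/L\}$. Hence the part of $\partial_xu_-$ with frequencies above $N$ has $L^2$ norm at most $C/\min\{N,1/L_n\}$. It follows that $u_-=\rho(\cdot,0)z_{G_n}$ is precompact in $H^1$. Equivalently, $G_n$ is precompact in $L^2$.

Pass to a subsequence with $G_n\to G$ in $L^2$, and let $z=z_G$. The first term in \eqref{formula} tends to $-z''/2$ in the sense of distributions. By \eqref{jump}, the second tends to $2f'z-f^2G(g)$. The first two terms in the bracket tend to $f^2G(g)-2f'z$. Finally $S\to4f'G(g-Y)$ in $L^2$. Since $\cG$ has mean zero,
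\[
-r_Y(\cdot,0)\to4f'\int_0^1(1-Y)G(g-Y)\,dY=4f'z .
\]
The sum of these limits is $-z''/2+4f'z$.
\end{proof}

The quadratic form of the limit operator, on antiperiodic functions in $H^1(\Sone)$, is
\[
\cQ_\epsilon(z)=\int_0^1\big(z'^2-32\pi\epsilon\cos(4\pi x)\,z^2\big)\,dx .
\]
Let $e=\sqrt2\cos2\pi x$. We have
\begin{equation}\label{Q}
\cQ_\epsilon(e)=4\pi^2-16\pi\epsilon,\qquad \cQ_\epsilon(z)\ge4\pi^2\norm z_{L^2}^2\quad\text{if }z\perp e,\ \epsilon\in I .
\end{equation}
To check the inequality, write $z=c_0\sqrt2\sin2\pi x+z_1$, where $z_1$ contains only frequencies at least $6\pi$. Then
\[
\cQ_\epsilon(z)\ge(4\pi^2+16\pi\epsilon)c_0^2-32\pi\epsilon|c_0|\norm{z_1}_{L^2}+(36\pi^2-32\pi\epsilon)\norm{z_1}_{L^2}^2 .
\]
The right side is at least $4\pi^2c_0^2+(36\pi^2-48\pi)\norm{z_1}_{L^2}^2$, which proves \eqref{Q}.

\begin{lemma}\label{lem:border}
There is $L_0>0$ such that for $L<L_0$ and $\epsilon\in I$ the map
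\[
\cY_a\times\R\to\cY_a\times\R,\qquad (G,t)\mapsto\Big(\mathcal L_{L,\epsilon}G-te,\ \int_0^1z_G\,e\,dx\Big)
\]
is an isomorphism. The preimage $(G_{L,\epsilon},t_{L,\epsilon})$ of $(0,1)$ satisfies $t_{L,0}>0>t_{L,9/10}$.
\end{lemma}
\begin{proof}
Every point $d$ of the segment from $(s,s)$ to $d_\epsilon$ satisfies $X_\pm(s+\frac12)=X_\pm(s)+\frac12$. For such $d$, the uniqueness in Proposition \ref{prop:A} gives
\begin{equation}\label{equiv}
\cN\big(d,F(\cdot+\tfrac12)\big)=\cN(d,F)(\cdot+\tfrac12).
\end{equation}
So $\partial_F\cN(d,0)$ preserves $\cY_a$. By \eqref{fredest} and the continuity of the index along the segment, its restriction to $\cY_a$ is Fredholm of index zero. The map in the statement is therefore Fredholm of index zero.

Suppose there are $L_n\to0$, $\epsilon_n\to\epsilon$ and $(G_n,t_n)$ such that
\[
\norm{G_n}_{L^2}+|t_n|=1,\qquad \mathcal L_{L_n,\epsilon_n}G_n=t_ne,\qquad \int z_{G_n}e\to0 .
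\]
Lemma \ref{lem:limit} gives a limit $(z,t)\ne0$ with $-z''+8f'z=te$ and $z\perp e$. Then $\cQ_\epsilon(z)=0$. By \eqref{Q}, $z=0$, and so $t=0$, which is a contradiction. This proves injectivity for small $L$, uniformly in $\epsilon$. It also shows that $\norm{G_{L,\epsilon}}_{L^2}+|t_{L,\epsilon}|$ stays bounded as $L\to0$.

Fix $\epsilon$. By Lemma \ref{lem:limit}, any limit point $t$ of $t_{L,\epsilon}$ comes with a function $z$ such that $-z''+8f'z=te$ and $\int ze=1$. Hence $t=\cQ_\epsilon(z)$, and $\cQ_\epsilon(z+\zeta)=t+\cQ_\epsilon(\zeta)$ for all $\zeta\perp e$. For $\epsilon=0$ we get $t\ge4\pi^2$. For $\epsilon=9/10$ we take $\zeta=e-z$, and \eqref{Q} gives $t\le4\pi^2-\frac{72}5\pi<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonunique}}
Fix $L<L_0$. For $G\in\cY_a$ let
\[
\mathcal M(\epsilon,G)=\tfrac12\big(\cN(d_\epsilon,G)-\cN(d_\epsilon,-G)\big).
\]
By \eqref{equiv}, $\mathcal M$ takes values in $\cY_a$. It is smooth, $\mathcal M(\epsilon,0)=0$, and $\partial_G\mathcal M(\epsilon,0)=\cD$. Consider the system
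\[
\mathcal M(\epsilon,G)=t\,\frac{L^2}2\,(ae)\circ g^{-1},\qquad \int_0^1z_G\,e\,dx=\kappa .
\]
We apply Lemma \ref{lem:border}, the implicit function theorem and the compactness of $I$. For small $|\kappa|$ they give a solution $(G,t)(\epsilon,\kappa)$ that is continuous in $\epsilon\in I$ and satisfies, uniformly in $\epsilon$,
\[
\norm{G(\epsilon,\kappa)}_{C^{2,\alpha}}=O(|\kappa|),\qquad t(\epsilon,\kappa)=\kappa\,t_{L,\epsilon}+O(\kappa^2).
\]
For each small $\kappa>0$, the function $t(\cdot,\kappa)$ changes sign on $I$, so it has a zero. We obtain $\epsilon_n\to\epsilon_*$ in $I$ and nonzero $G_n\to0$ in $\cY_a$ with
\[
\cN(d_{\epsilon_n},G_n)=\cN(d_{\epsilon_n},-G_n).
\]
The flows with Bernoulli functions $G_n$ and $-G_n$ are thus two different transversal solutions with the same data.

Their stream functions $\psi_n^\pm$ satisfy $\Delta(\psi_n^\pm-\psi^{\epsilon_n})=\pm G_n'(\psi_n^\pm)$, and $\psi_n^\pm=\psi^{\epsilon_n}$ on $\partial\Omega$. By elliptic estimates, $\psi_n^\pm-\psi^{\epsilon_*}\to0$ in $C^{3,\alpha}(\Omega)$. So both flows converge in $C^{2,\alpha}(\Omega)$ to $v_0=\nabla^\perp\psi^{\epsilon_*}$, $p_0=-|v_0|^2/2$.

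Finally, by \eqref{equiv} the common data are $\frac12$-periodic. Theorem \ref{thm:exist}, applied after the dilation $(x,y)\mapsto(2x,2y)$, gives a $\frac12$-periodic transversal solution with these data. Its Bernoulli function is $\frac12$-periodic, so it differs from $\pm G_n$. This is the third solution. \qed

\section{The MHS boundary value theorems}\label{S5}
The MHS equation for a planar magnetic field $B=(B_1,B_2)$ and a plasma pressure $p$ is
\begin{equation}\label{mhs}
(\nabla\times B)\times B=\nabla p,\qquad\Div B=0\qquad\text{in }\Omega .
\end{equation}
The pair $(B,p)$ solves \eqref{mhs} if and only if $(B,-p-|B|^2/2)$ solves \eqref{euler}. The boundary conditions that correspond to \textit{(B)} are
\begin{equation}\label{mhsbc}
B_2=f_\pm\ \text{ on }\partial\Omega_\pm,\qquad p+\frac{|B|^2}2=h\ \text{ on }\partial\Omega_-,\qquad\int_0^LB_1(0,y)\,dy=J .
\end{equation}
Theorems \ref{thm:exist} and \ref{thm:nonunique} therefore give the following.

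\begin{theorem}[Case \textit{B}. Solvability]
For all $L>0$, $J\in\R$ and $f_\pm,h$ satisfying \eqref{adm}, problem \eqref{mhs}--\eqref{mhsbc} has a solution $(B,p)\in C^{2,\alpha}(\Omega)$ with $B_2>0$ in $\overline\Omega$. Given $f_\pm$ and $J$, the number of such solutions is finite and odd for $h$ in an open dense subset of $C^{2,\alpha}(\Sone)$.
\end{theorem}

\begin{theorem}[Case \textit{B}. Non-uniqueness]
For $L<L_0$ there is a current-free field $B_0$, with positive second component, such that every $C^{2,\alpha}$ neighbourhood of $(B_0,0)$ contains two different solutions of \eqref{mhs}--\eqref{mhsbc} with the same data.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Alber} H.-D. Alber, \emph{Existence of three dimensional, steady, inviscid, incompressible flows with nonvanishing vorticity}, Math. Ann. 292 (1992), 493--528.
\bibitem{AV} D. Alonso-Or\'an and J. J. L. Vel\'azquez, \emph{Boundary value problems for two dimensional steady incompressible fluids}, arXiv:2101.07298. Statements are numbered as in the version of January 2021.
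\bibitem{AV2} D. Alonso-Or\'an and J. J. L. Vel\'azquez, \emph{On the Grad-Rubin boundary value problem for the two-dimensional magneto-hydrostatic equations}, arXiv:2203.04062.
\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 69--94.
\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem{FPR} P. M. Fitzpatrick, J. Pejsachowicz and P. J. Rabier, \emph{Orientability of Fredholm families and topological degree for orientable nonlinear Fredholm mappings}, J. Funct. Anal. 124 (1994), 1--39.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GR} H. Grad and H. Rubin, \emph{Hydromagnetic equilibria and force-free fields}, Proc. Second UN Conf. on the Peaceful Uses of Atomic Energy 31 (1958), 190--197.
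\bibitem{GLXX} C. Gui, Q. Li, C. Xie and H. Xu, \emph{Pressure estimates and classifications for steady $H^1_{\rm loc}$-solutions to two-dimensional incompressible Euler equations}, arXiv:2609.32647.
\bibitem{GXX} C. Gui, C. Xie and H. Xu, \emph{On a classification of steady solutions to two-dimensional Euler equations}, arXiv:2405.15327.
\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{A Liouville theorem for the Euler equations in the plane}, Arch. Ration. Mech. Anal. 233 (2019), 599--642.
\bibitem{II} A. A. Illarionov and L. V. Illarionova, \emph{The solvability of stationary boundary value problem for Euler equations}, Dal'nevost. Mat. Zh. 18 (2018), 48--55.
\bibitem{Modica} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.
\bibitem{Quinn} F. Quinn, \emph{Transversal approximation on Banach manifolds}, Proc. Sympos. Pure Math. 15 (1970), 213--222.
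\bibitem{SV} D. S\'anchez-Sim\'on del Pino and J. J. L. Vel\'azquez, \emph{Solvability of MHS equations with Grad-Rubin boundary conditions in general domains}, arXiv:2410.05119.
\bibitem{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\bibitem{Yang} W. Yang, \emph{Solutions to the two-dimensional steady incompressible Euler equations in an annulus}, arXiv:2510.25382.
\end{thebibliography}
\end{document}
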